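\documentclass[preprint,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newdefinition{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\journal{}

\begin{document}
\begin{frontmatter}

\title{Semistable solutions of semilinear elliptic equations in Lipschitz domains are bounded exactly up to dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative semistable solutions of $-\Delta u=f(u)$ with zero boundary values in a bounded Lipschitz domain $\Omega\subset\R^n$. In the interior, and up to a $C^{1,1}$ boundary when $f$ is positive, nondecreasing and convex, such solutions satisfy an a priori $L^\infty$ bound for $n\le9$. We show that in Lipschitz domains, for general $f$, the optimal range is $n\le4$. In these dimensions we prove a global $L^\infty$ estimate for every $f\in C^1$, with a constant independent of $f$. For every $n\ge5$ we construct a Lipschitz domain, smooth except at one point, and a smooth, positive, nondecreasing $f$, comparable to a power, for which there are bounded semistable solutions with arbitrarily large maximum. They converge to an unbounded semistable solution in $H^1_0(\Omega)$.
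\end{abstract}

\begin{keyword}
Stable solutions; A priori estimates; Boundary regularity; Lipschitz domains.\\
\textbf{MSC(2020)}. 35B45; 35B65; 35B35; 35J61
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain and let $f\in C^1(\R)$. We are concerned with the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}-\Delta u=f(u),\quad u\ge0&\text{in }\Omega,\\ u=0&\text{on }\partial\Omega.\end{array}\right.
\end{equation}
Solutions are understood to belong to $H^1_0(\Omega)\cap C^2(\Omega)$. A solution is \emph{semistable} if
\begin{equation}\label{stab}
\int_\Omega f'(u)\eta^2\,dx\le\int_\Omega|\nabla\eta|^2\,dx
\end{equation}
for all Lipschitz functions $\eta$ with compact support in $\Omega$. The standard hypothesis on the nonlinearity is
\begin{equation}\label{hyp}
f(0)>0,\qquad f'\ge0,\qquad \lim_{t\to\infty}f(t)/t=\infty .
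\end{equation}
The central question of the subject, raised in \cite{B,BV} for extremal solutions, is to find the dimensions in which the bounded semistable solutions satisfy $\|u\|_{L^\infty(\Omega)}\le C$ with $C$ independent of $u$. The example $u=-2\log|x|$, $f(u)=2(n-2)e^u$, shows that one has to assume $n\le9$.

Consider first smooth domains. Crandall and Rabinowitz \cite{CR} obtained the bound for $n\le9$ when $f$ is an exponential or a power. For convex $f$ satisfying \eqref{hyp} it is due to Nedev \cite{N} for $n\le3$ and to Villegas \cite{V} for $n=4$. Cabr\'e, Sanch\'on and Spruck \cite{CSS} and Aghajani \cite{A} reached $n=5$, and in some cases $n=9$, under additional conditions on $f'$ or $f''$. Without convexity of $f$, Cabr\'e \cite{C1} proved the bound for $n\le4$ in convex domains and asked about nonconvex ones. Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} then reached the full range $n\le9$. Their interior estimate needs only $f\ge0$. Their boundary estimate needs a $C^3$ domain and a nonnegative, nondecreasing, convex $f$, and Erneta \cite{E} extended it to $C^{1,1}$ domains. Recently Huang, Zhou and Zou \cite{HZZ} removed the sign condition from the interior estimate and announced work on the boundary case. Whether the hypotheses on $f$ can be relaxed at the boundary is one of the open problems in the survey \cite[\S3.5.5]{C3}.

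These results suggest that $10$ is the only critical dimension for \eqref{P}, and that the restriction $n\le4$ in \cite{C1} came from the method. We show that this is not so in Lipschitz domains, that is, in domains which near each boundary point are the epigraph of a Lipschitz function. There the optimal range is precisely $n\le4$.

\begin{thm}\label{T1}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain with $2\le n\le4$. There are a constant $C$ and a compact set $\Omega'\subset\Omega$, depending only on $\Omega$, such that for every $f\in C^1(\R)$, every bounded semistable solution of \eqref{P} satisfies
\begin{equation}\label{est1}
\|u\|_{L^\infty(\Omega)}\le C\|\nabla u\|_{L^2(\Omega)} .
\end{equation}
If $f\ge0$, then also
\begin{equation}\label{est2}
\|u\|_{L^\infty(\Omega)}\le C\|u\|_{L^1(\Omega')} .
\end{equation}
\end{thm}

\begin{thm}\label{T2}
Let $n\ge5$. There exist a bounded Lipschitz domain $\Omega\subset\R^n$, whose boundary is $C^\infty$ except at one point $x_*$, and a function $f\in C^\infty(\R)$ satisfying, for some $p>1$ and $C>0$,
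\begin{equation}\label{growth}
C^{-1}(1+t)^p\le f(t)\le C(1+t)^p,\qquad 0\le f'(t)\le C(1+t)^{p-1}\qquad(t\ge0),
\end{equation}
with the following properties.

(a) Problem \eqref{P} has bounded semistable solutions $u_k$ such that $\|u_k\|_{L^\infty(\Omega)}\to\infty$, while $\|u_k\|_{H^1_0(\Omega)}$ stays bounded.

(b) Problem \eqref{P} has an unbounded semistable solution $u\in H^1_0(\Omega)\cap C^\infty(\overline\Omega\setminus\{x_*\})$. It is the limit of a subsequence of $(u_k)$.
\end{thm}

\begin{cor}\label{C}
Let $n\ge2$. The bounded semistable solutions of \eqref{P} satisfy an a priori $L^\infty$ bound, for every bounded Lipschitz domain $\Omega\subset\R^n$ and every $f$ satisfying \eqref{hyp}, if and only if $n\le4$. In these dimensions the extremal solution of $-\Delta u=\lambda f(u)$ is bounded for all such $\Omega$ and $f$.
\end{cor}

Theorem \ref{T1} removes the convexity of $\Omega$ from the result of \cite{C1} and the convexity of $f$ from those of \cite{N,V}, and it lowers the regularity of $\partial\Omega$ to Lipschitz. In Theorem \ref{T2} with $5\le n\le9$, the singularity has to lie on the boundary, by the interior estimate of \cite{CFRS}. Note also that \eqref{growth} gives $f'\le Cf^{1-1/p}$. For convex $f$ in smooth domains, this condition gives the $L^\infty$ bound for $n\le6$ by \cite{CSS,A}.

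The proof of Theorem \ref{T1} rests on the test function $(a|\nabla u|-\partial_eu)_+$, where $e$ points into $\Omega$ and $a>0$ is small. It vanishes on a Lipschitz boundary, and it gives the inequality of Sternberg and Zumbrun \cite{SZ} on the set where $\nabla u$ lies outside a cone around $e$. We combine this with a Hardy inequality along the level sets, as Cabr\'e \cite{C2} did in the interior. The cone changes each time the estimate is used, but the total change can be kept small.

For Theorem \ref{T2} we place in the domain a thin vertical well whose wall has a narrow slit. Inside the well the solution can be in a high or in a low state. The values outside, felt through the slit, decide which state prevails. Thus, where the surrounding solution decreases with height, the well holds a front between the two states. Inside this front we place the next well, thinner by a factor $\theta$, and so on. We show that a front withstands perturbations of size $c\theta$. The next well perturbs it by about $\theta^{n-3}$, and $n-3>1$ exactly when $n\ge5$. The proof uses only sub- and supersolutions. The use of narrow openings to produce stable states goes back to Matano \cite{M}, and the proof of Lemma \ref{cell} is in the spirit of Weinberger's treatment of monotone recursions \cite{W}.

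\begin{rem}
In Theorem \ref{T2} the function $f$ is not convex, the large solutions are not minimal, and the Lipschitz constant of $\partial\Omega$ is large. The theorem therefore does not decide whether \emph{extremal} solutions are bounded in Lipschitz domains when $5\le n\le9$.
\end{rem}

\section{Preliminary estimates}

We write $G_O$ for the Green operator of $-\Delta$ in an open set $O$. Functions with zero boundary values are extended by zero. We shall use three known facts.

\begin{prop}\label{known}
(i) \cite[Theorem 1.2]{CFRS} If $f\ge0$ and $u\in C^2(B_1)$ solves $-\Delta u=f(u)$ and satisfies \eqref{stab} in $B_1$, then $\|\nabla u\|_{L^2(B_{1/2})}\le C(n)\|u\|_{L^1(B_1)}$.

(ii) \cite[Lemma 3.2]{BC} If $O$ is a smooth bounded domain, $d_O=\dist(\cdot,\partial O)$ and $0\le q\in L^\infty(O)$, then $G_Oq\ge c(O)\,d_O\int_Oq\,d_O$.

(iii) Let $f\in C^1$ be nondecreasing. Let $0\le\underline u\le\overline u$ be bounded weak sub- and supersolutions of $-\Delta u=f(u)$ in $\Omega$, with $\underline u\in H^1_0(\Omega)$ and $\overline u\in H^1(\Omega)$. If $\overline u$ does not solve the equation, then \eqref{P} has a semistable solution between $\underline u$ and $\overline u$.
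\end{prop}

For (iii), let $u$ minimize the energy among the functions of $H^1_0(\Omega)$ between $\underline u$ and $\overline u$. It solves \eqref{P} by \cite[Theorem I.2.4]{S}. The function $\overline u-u\ge0$ is superharmonic and nonzero, so it is bounded away from zero on compact sets. Hence $u+t|\eta|$ is a competitor for small $t>0$, and \eqref{stab} follows.

\subsection{Estimates near a Lipschitz boundary}

Let $\Omega$ be a bounded Lipschitz domain and $u$ a bounded semistable solution of \eqref{P}. Then $u\in C(\overline\Omega)\cap W^{3,q}_{\rm loc}(\Omega)$ for all $q<\infty$. There are $R>0$ and $\epsilon\in(0,\frac12)$, depending only on $\Omega$, such that for each $x_0\in\Omega$ there is a unit vector $e$ with
\begin{equation}\label{cone}
x+t(e+\epsilon\omega)\in\Omega\qquad\text{for }x\in\Omega\cap B_{4R}(x_0),\quad 0\le t\le R,\quad|\omega|\le1 .
\end{equation}
We fix $x_0$ and take it as the origin. In this subsection $C$ depends only on $\Omega$. Put
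\[
w=|\nabla u|,\qquad \Phi_a=(aw-\partial_eu)_+\quad(\epsilon/2\le a\le\epsilon),
\]
with $\Phi_a=0$ outside $\Omega$. On $\{w>0\}$ let $\nu=\nabla u/w$ and $\cA=(|D^2u|^2-|\nabla w|^2)^{1/2}$, and let $\nabla_T$ be the component of the gradient orthogonal to $\nu$. Then
\[
w|D\nu|=\cA,\qquad \nabla_Tw=w\,\partial_\nu\nu,\qquad \partial_\nu w=\Delta u-w\dv\nu .
\]
Since $\Phi_a=w\,(a-e\cdot\nu)_+$, on $\{\Phi_a>0\}$ we have
\begin{equation}\label{point}
\Phi_a\le2w,\qquad|\nabla_T\Phi_a|\le C\cA,\qquad\text{and, if }f\ge0,\qquad\partial_\nu\Phi_a\le C\cA .
\end{equation}

\begin{lem}\label{L1}
The function $\Phi_a$ is continuous in $\overline{B_{3R}}$. For every Lipschitz function $\eta$ with compact support in $B_{3R}$, not necessarily vanishing on $\partial\Omega$,
\begin{equation}\label{SZ}
a\int_{\{\Phi_a>0\}}\frac{\Phi_a}{w}\,\cA^2\eta^2\le\int\Phi_a^2|\nabla\eta|^2 .
\end{equation}
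\end{lem}

\begin{proof}
For $b=e+a\omega$, $|\omega|\le1$, and $0<t<R$, let $v(x)=t^{-1}(u(x)-u(x+tb))_+$. This function is continuous, it vanishes outside $\Omega$ because $u\ge0$, and it is bounded in $L^2(B_{4R})$ uniformly in $t$ and $\omega$. By \eqref{cone}, $-\Delta v\le C_uv$ in $B_{4R}\cap\{v>0\}$, and hence in $B_{4R}$ in the sense of distributions. Here $C_u$ denotes constants that may depend on $u$ and $f$, but not on $t$ or $\omega$. Thus $v\le C_u$ in $B_{7R/2}$.

The complement of $\Omega$ has uniformly positive density at boundary points. So the mean value inequality gives, for some $\vartheta<1$, all $z\in\partial\Omega\cap B_{13R/4}$ and all small $\rho$,
\[
\sup_{B_\rho(z)}v\le\vartheta\sup_{B_{3\rho}(z)}v+C_u\rho^2 .
\]
Therefore $v\le C_u\dist(\cdot,\partial\Omega)^\alpha$ in $\overline{B_{3R}}$ for some $\alpha>0$. Letting $t\to0$ and taking the supremum over $\omega$, we get the same bound for $\Phi_a$. This proves the continuity.

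The function $c=aw-\partial_eu$ satisfies $\Delta c+f'(u)c=a\cA^2/w$ a.e.\ in $\{w>0\}$. For $t>0$ put $c_t=(\Phi_a-t)_+$. Then $c_t\eta$ has compact support in $\Omega\cap\{w>0\}$. Using it in \eqref{stab} and integrating by parts, we get
\[
\int\Big(a\frac{\cA^2}{w}-tf'(u)\Big)c_t\eta^2=\int\big(\Delta c+f'(u)c_t\big)c_t\eta^2\le\int c_t^2|\nabla\eta|^2 .
\]
Now let $t\to0$.
\end{proof}

\begin{lem}\label{L2}
Let $n=4$ and $\epsilon/2\le a'<a\le\epsilon$. For $\eta$ as in Lemma \ref{L1},
\begin{equation}\label{hardy}
\int\frac{\Phi_{a'}^2\,\eta^2}{|x|^2}\le\frac{C}{a-a'}\int\Phi_a^2|\nabla\eta|^2 .
\end{equation}
\end{lem}

\begin{proof}
For $t>0$ let $\rho=(|x|^2+t)^{1/2}$, $X=x/\rho^2$ and $X_T=X-(X\cdot\nu)\nu$. Since $n-1=3$,
\[
\dv X_T=(\dv X-\nu\cdot\partial_\nu X)-X\cdot\partial_\nu\nu-(X\cdot\nu)\dv\nu\ \ge\ \frac1{\rho^2}-\frac{C|D\nu|}{\rho}.
\]
Let $v=(\Phi_{a'}-t)_+\eta$. From $\int\dv(v^2X_T)=0$, the Cauchy--Schwarz inequality and \eqref{point},
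\[
\int\frac{v^2}{\rho^2}\le C\int\big(|\nabla_Tv|^2+v^2|D\nu|^2\big)\le C\int_{\{\Phi_{a'}>0\}}\cA^2\eta^2+C\int\Phi_{a'}^2|\nabla\eta|^2 .
\]
On $\{\Phi_{a'}>0\}$ we have $\Phi_a/w\ge a-a'$. Apply \eqref{SZ} and let $t\to0$.
\end{proof}

The next lemma adapts the use of $\dv(|\nabla u|\nabla u)$ in \cite{CFRS}.

\begin{lem}\label{L3}
If $f\ge0$, then $\|\Phi_\epsilon\|_{L^3(B_{2R})}\le C\|u\|_{L^\infty(\Omega)}$.
\end{lem}

\begin{proof}
Write $\Phi=\Phi_\epsilon$. After rescaling $u$ and $f$ we may assume $\|u\|_{L^\infty}=1$. Take $\zeta\in C_c^\infty(B_{3R})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{2R}$. Set $E=\int\Phi^2w\zeta^6$, which is finite because $\Phi$ is bounded. Note that $\int\Phi^3\zeta^6\le2E$, and so $\int\Phi^2\zeta^4\le CE^{2/3}$.

By \eqref{point}, the field $X=(\Phi-t)_+^2\,\nu$ satisfies $\dv X\le C\Phi\cA$. Letting $t\to0$ in the identity $\int\zeta^6X\cdot\nabla u=\int(1-u)\dv(\zeta^6X)$, and then using \eqref{SZ} with $\eta=\zeta^3$, we obtain
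\[
E\le C\int\Phi\cA\zeta^6+CE^{2/3}\le CE^{1/3}\Big(\int\Phi w\zeta^6\Big)^{1/2}+CE^{2/3}.
\]
Since $\epsilon w\le\Phi+\partial_eu$ and $|\int\zeta^6\partial_eu|\le C$, we have $\int w\zeta^6\le C(1+E)^{1/3}$. Hence
\[
\int\Phi w\zeta^6\le E^{1/2}\Big(\int w\zeta^6\Big)^{1/2}\le C(1+E)^{2/3}.
\]
Thus $E\le C(1+E)^{2/3}$, which gives $E\le C$.
\end{proof}

\subsection{A well with a slit}\label{well}

Now let $n\ge5$. We write $y=(y',y_n)$ and $y'=(y_1,y'')\in\R^{n-1}$, and $B'_\rho$ is a ball of $\R^{n-1}$. Let
\[
g(t)=e^{-1/(t-1)}\quad(t>1),\qquad g(t)=0\quad(t\le1).
\]
Then $g$ is smooth, $0\le g,g'\le1$, and $g$ is strictly increasing on $[1,\infty)$. Fix $S\ge n$ so large that
\begin{equation}\label{S}
\tfrac12Sg(2)\,G_{B_1}\one_{B_{1/2}}\ge2\quad\text{in }B_{1/2},
\end{equation}
and fix $c_*>0$ with $Sg(1+c_*)\le\frac1{16}$. Put
\[
M=S+1,\qquad Y=4M,\qquad A_0=\frac{4}{5Y},\qquad A_1=\frac{9}{10Y},\qquad\sigma=(20S)^{-1/2}\le\frac1{10}.
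\]
The cross-section of the wall is a spherical shell with a thin channel. Precisely, let $K\subset\R^{n-1}$ be the closure of a smooth open set, with connected complement, such that
\[
\{\tfrac54\le|y'|\le\tfrac{11}4\}\setminus\{y_1>0,\ |y''|<\sigma\}\ \subset\ K\ \subset\ \{1<|y'|<3\}.
\]
Let $G$ be the Green operator of $(\R^{n-1}\setminus K)\times\R$, and let $\cC=(B_2'\setminus K)\times\R$. Let $h=h(y')$ be harmonic outside $K$, zero on $K$, and equal to $1$ at infinity. Then $0<h<1$ outside $K$.

The function $\tau=G\one_\cC$ depends only on $y'$. Comparison with the Newtonian potential of $B_2'$ gives $\tau\le1$ and $\tau\le C|y'|^{3-n}$. Moreover,
\begin{equation}\label{leak}
S\tau\le\tfrac14\qquad\text{for }|y'|\ge2 .
\end{equation}
Indeed, let $\bar y'\in\partial B_2'\setminus K$. On $\{|y_1-\bar y_1|<\frac12,\ |y''|<\sigma\}\setminus K$ the maximum principle gives $\tau\le4(y_1-\bar y_1)^2+5(\sigma^2-|y''|^2)$. So $\tau\le5\sigma^2$ on $\partial B_2'$, and therefore outside $B_2'$.

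We call a measurable function $q$ a \emph{source} if $0\le q\le S\one_\cC$. Then $0\le Gq\le S\tau$. Since $n\ge5$, gradient estimates give, uniformly in $q$,
\begin{equation}\label{decay}
Gq+(1-h)\le C(1+|y'|)^{-2},\qquad|\nabla Gq|+|\nabla h|\le C(1+|y'|)^{-3}.
\end{equation}
Comparison with the Newtonian kernel also shows that, for $m\ge1$,
\begin{equation}\label{tail}
Gq(\cdot,z)\le C/m\qquad\text{if }q=0\text{ on }\{|y_n-z|<m\}.
\end{equation}
By \eqref{leak}, $s\,g(Ah+Gq)$ is again a source when $0\le s\le S$ and $0\le A\le\frac14$. Here $A$ represents the value of the solution far from the well. The next lemma says that, for suitable $s$, a high state of finite length sustains itself when $A=A_1$, while the high state cannot advance when $A=A_0$.

\begin{lem}\label{cell}
There are $0<s_-<s_+\le S$, $\delta\in(0,\frac18)$, $L\ge1$ and sources $q^-,q^+$ such that:

(a) $q^-=0$ for $|y_n|\ge L$, and $q^-\le s_-\,g(A_1h+Gq^--\delta)$ everywhere. Moreover, $A_1h+Gq^--\delta>1+c_*$ at some point of $\cC\cap\{|y_n|\le L\}$.

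(b) $q^+=S\one_\cC$ for $y_n<-L$, and $q^+\ge s_+\,g(A_0h+Gq^++\delta)$ everywhere. Moreover, $Gq^+\le\frac14$ for $y_n\ge0$.
\end{lem}

\begin{proof}
The set
\begin{equation}\label{Gamma}
\Gamma=\{y':S\tau(y')\ge\tfrac12\}
\end{equation}
is a compact subset of $B_2'\setminus K$, so $h\ge h_0>0$ on it. Let $\gamma=(A_1-A_0)/3$ and $\delta=\gamma h_0/3$. Choose $\beta\in(1,2]$ with $\beta^2g(t)\le g(t+\delta)$ for all $t\le M$. For every source $q$ and $0\le A\le\frac14$ we then have
\begin{equation}\label{strict}
\beta^2g(Ah+Gq+\delta)\le g\big((A+\gamma)h+Gq-\delta\big),
\end{equation}
because $y'\in\Gamma$, and thus $\gamma h\ge3\delta$, wherever the left side is positive.

Put $A'=A_0+\gamma$ and $A''=A_0+2\gamma$. Let $s_*$ be the infimum of the numbers $s\in(0,S]$ for which some nonzero source $q$ with bounded support satisfies
\begin{equation}\label{sust}
q\le s\,g(A''h+Gq).
\end{equation}
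By \eqref{S}, the source $\frac12Sg(2)\one_{B_{1/2}}$ shows that $s_*\le S/2$. If \eqref{sust} holds and $q\le\frac1{16}$, then $A''h+Gq<1$ and so $q=0$. Hence $s_*\ge\frac1{16}$. For the same reason, any nonzero $q$ in \eqref{sust} has $A''h+Gq>1+c_*$ somewhere. Set $s_\pm=\beta^{\pm1}s_*$. Taking for $q^-$ a nonzero source with bounded support that satisfies \eqref{sust} with $s=s_+$, and using \eqref{strict}, we get (a) for all large $L$.

To prove (b), let $Tq=s_-\,g(A'h+Gq)$. For $m\in\mathbb N\cup\{\infty\}$ define
\[
T_mq=S\one_\cC\ \text{ for }y_n<-m,\qquad T_mq=Tq\ \text{ for }-m\le y_n<0,\qquad T_mq=0\ \text{ for }y_n\ge0 .
\]
The map $T_m$ preserves order, so the iterates of $S\one_\cC$ decrease to its largest fixed point $q_m$. The sequence $q_m$ decreases, and its limit is a fixed point of $T_\infty$. Thus $\lim q_m\le q_\infty$.

We claim that $q_\infty=0$. The function $q_\infty$ is nonincreasing in $y_n$, since $T_\infty$ preserves this property. It is also uniformly Lipschitz in $\{y_n<0\}$. Hence it converges uniformly in $y'$ as $y_n\to-\infty$. Let
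\[
p_m(y)=q_\infty(y',|y_n|-m),\qquad \hat p_m(y)=q_\infty(y',y_n-m).
\]
These sources agree for $y_n\ge0$, and their difference tends to zero uniformly on $\{-m/2\le y_n\le0\}$. By \eqref{tail}, $G\hat p_m\le Gp_m+\delta$ on $\{y_n\ge0\}$ for large $m$. On this set, by \eqref{strict},
\[
p_m=\hat p_m\le T\hat p_m\le s_-\,g(A'h+Gp_m+\delta)\le s_-\,g(A''h+Gp_m).
\]
By symmetry, $p_m$ satisfies \eqref{sust} everywhere with $s=s_-<s_*$. It has bounded support, so $p_m=0$ for all large $m$. This proves the claim.

Thus $q_m\downarrow0$, and with \eqref{tail} this gives $Gq_m\to0$ uniformly on $\{y_n\ge0\}$. Fix $m$ such that $Gq_m\le\frac14$ there, and let $q^+=q_m$. Then $Tq^+=0$ for $y_n\ge0$, so $q^+\ge Tq^+$ everywhere. Now \eqref{strict} gives (b) for $L\ge m$.
\end{proof}

The last lemma provides a corrector along a thin well. It is the place where $n\ge5$ is essential, because we need an exponent of $\theta$ larger than $1$. Fix a smooth function $\zeta:[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$.

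\begin{lem}\label{corr}
Let $0<\theta\le\varrho\le(8M)^{-1/2}$, let $J$ be a compact segment of the $x_n$-axis, and put
\[
d=\dist(x,J),\qquad\psi_J(x)=(1+d^2/\theta^2)^{-3/4}\,\zeta(d/\varrho).
\]
Then $\psi_J\in C^{1,1}(\R^n)$ and, with $C$ independent of $\theta$ and $J$,
\begin{equation}\label{psi}
-\Delta\psi_J-M\psi_J\ge\tfrac12\theta^{3/2}(\theta+d)^{-7/2}\one_{\{d\le\varrho\}}-C\theta^{3/2}\one_{\{d\le2\varrho\}}\quad\text{a.e.}
\end{equation}
\end{lem}

\begin{proof}
The function $d^2$ is $C^{1,1}$. Alongside $J$ the function $\psi_J$ is radial in $k=n-1$ variables, and beyond the ends of $J$ it is radial in $k=n$ variables. For $y\in\R^k$ with $k\ge4$,
\[
-\Delta(1+|y|^2)^{-3/4}=\tfrac32\big(k+(k-\tfrac72)|y|^2\big)(1+|y|^2)^{-11/4}\ge\tfrac34(1+|y|^2)^{-7/4}.
\]
So for $d<\varrho$ we have $-\Delta\psi_J\ge\frac34(\theta^2+d^2)^{-1}\psi_J$, while $M\le\frac14(\theta^2+d^2)^{-1}$. For $\varrho\le d\le2\varrho$ we have $\psi_J+|\Delta\psi_J|\le C\theta^{3/2}$.
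\end{proof}

\section{Proof of the main results}

\noindent{\bf Proof of Theorem \ref{T1}}

Fix $x_0\in\Omega$, taken as the origin, and let $\Omega_t=\{x\in\Omega:\dist(x,\partial\Omega)\ge t\}$. We first show that
\begin{equation}\label{key}
u(x_0)\le C\|u\|_{L^1(\Omega_{\epsilon R/4})}+C\|\Phi_\epsilon\|_{L^2(B_{2R})} .
\end{equation}
The argument is local. For $n<4$ it applies to $u$ viewed as a function on $\Omega\times\R^{4-n}$, where \eqref{stab} and \eqref{cone} still hold. So we may assume $n=4$. Put
\[
E(k,a)=\int_{B_{2^{-k}R}}\frac{\Phi_a^2}{|x|^2},\qquad a_j=\frac\epsilon2\Big(1+\frac1{j+1}\Big),\qquad E_0=\int_{B_{2R}}\Phi_\epsilon^2 .
\]
By Lemma \ref{L2}, $E(0,a_1)\le CE_0$. The same lemma, with a cut-off between two consecutive dyadic balls, gives for $j\ge1$
\[
E(k+1,a_{j+1})\le C_0\,j^2\big(E(k,a_j)-E(k+1,a_j)\big),
\]
where we take $C_0$ to be an integer. Let $k_1=0$ and $k_{j+1}=k_j+4C_0j^2$. We sum over $k_j\le k<k_{j+1}$ and use that $E$ is nonincreasing in $k$. This gives $E(k_{j+1},a_{j+1})\le\frac14E(k_j,a_j)$. Hence $E(k,\epsilon/2)\le C4^{-j}E_0$ for $k\ge k_j$. By the Cauchy--Schwarz inequality on dyadic annuli,
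\begin{equation}\label{riesz}
\int_{B_R}\frac{\Phi_{\epsilon/2}}{|x|^3}\le C\sum_{k\ge0}E(k,\epsilon/2)^{1/2}\le CE_0^{1/2}\sum_{j\ge1}j^22^{-j}\le CE_0^{1/2}.
\end{equation}
For $b=e+\frac\epsilon2\omega$ with $|\omega|\le1$ we have $-b\cdot\nabla u\le\Phi_{\epsilon/2}$. Therefore
\[
u(0)\le u(Rb/2)+\int_0^{R/2}\Phi_{\epsilon/2}(tb)\,dt .
\]
The points $Rb/2$ lie in $\Omega_{\epsilon R/4}$, by \eqref{cone}. Averaging over $\omega\in B_1$ and using \eqref{riesz}, we obtain \eqref{key}.

Since $\Phi_\epsilon\le2|\nabla u|$, estimate \eqref{est1} follows from \eqref{key} and the Poincar\'e inequality. If $f\ge0$, then Lemma \ref{L3}, H\"older's inequality and Proposition \ref{known}(i) give, for every $t>0$,
\[
\|\Phi_\epsilon\|_{L^2(B_{2R})}\le C|\Omega\setminus\Omega_t|^{1/6}\|u\|_{L^\infty(\Omega)}+C_t\|u\|_{L^1(\Omega_{t/2})} .
\]
Insert this in \eqref{key}, take the supremum over $x_0$, and fix $t$ small enough to absorb the first term. This proves \eqref{est2}. \qed

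\medskip
\noindent{\bf Proof of Theorem \ref{T2}}

We keep the notation of Subsection \ref{well}. The ratio $\theta$ between consecutive scales is chosen last. Until Step 6, all constants, including those denoted by $C$, depend only on $n$ and the choices in that subsection, and $\theta$ is small in terms of them.

\medskip
\emph{Step 1. The inductive hypothesis.} Put $\Lambda=9YM$ and $L_1=4M$. Fix $L_0\ge L+1$ with
\begin{equation}\label{L0}
2\Lambda(L_0-L)^{-3/2}\le Y\delta/2 .
\end{equation}
Let $K_*\Subset B_3'$ be an open tubular neighborhood of $K$, so thin that $\Sigma=B_3'\setminus\overline{K_*}$ is connected and
\begin{equation}\label{Kstar}
h/4+S\tau\le\delta/12\quad\text{on }K_* .
\end{equation}
Then the set $\Gamma$ of \eqref{Gamma} lies in $\Sigma$. Fix $r\in(0,\frac12]$ such that the $r$-neighborhood $\Gamma_r$ of $\Gamma$ has closure in $\Sigma$. A constant $\kappa\in(0,1)$ will be fixed in Step 4.

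A \emph{configuration} consists of a smooth bounded domain $D$, a function $F\in C^\infty(\R)$, two numbers $\ell^\pm$ and two functions $v^\pm\in H^1_0(D)\cap C(\overline D)$, with the following properties.
\begin{itemize}
\item[(C1)] $\ell^-\ge1$, $\ 1\le\ell^+-\ell^-\le L_1+1$ and $\ell^+\le3L_1/\theta$. Moreover,
\[
D\cap\big(B_r'\times(-\infty,\ell^++1)\big)=Z:=B_r'\times(0,\ell^++1).
\]
\item[(C2)] $0\le F\le M$ and $0\le F'\le M$.
\item[(C3)] $0\le v^-\le v^+\le M$ and $|\Delta v^\pm|\le2M$ in $D$, and
\[
-\Delta v^-\le F(v^-)-\kappa\theta\one_Z,\qquad-\Delta v^+\ge F(v^+)+\kappa\theta\one_Z .
\]
\item[(C4)] $v^-(0,\ell^-)\ge1$ and $v^+(0,\ell^+)\le\frac34$.
\end{itemize}

There is an initial configuration. Take $\ell^-=\frac72$, $\ell^+=\frac{11}2$, $P=(0,\ell^-)$ and $F\equiv n/6$. Let $D$ be a smooth convex domain with $B_{7/2}(P)\subset D\subset B_{18/5}(P)\cap\{x_n>0\}$ whose boundary contains $B'_{1/2}\times\{0\}$. Set $v^\pm=(n/6\pm\kappa\theta)G_D1$. Since
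\[
(7/2)^2-|x-P|^2\le2n\,G_D1\le(18/5)^2-|x-P|^2\quad\text{in }D,
\]
all four properties hold for small $\theta$.

In any configuration, interior estimates give $|\nabla v^\pm|\le C$ on $B'_{r/2}\times[\ell^--\frac12,\ell^++\frac12]$. So we can fix $\varrho\le\min\{r/6,(8M)^{-1/2}\}$, independent of the configuration and of $\kappa$, such that
\begin{equation}\label{pt}
v^-(3\varrho e_1+\ell^-e_n)\ge\tfrac12 .
\end{equation}
We use Lemma \ref{corr} with this $\varrho$. To a configuration we associate the sets
\[
J=\{0\}\times[0,\ell^++\tfrac12],\qquad\cT=\overline{B'_{4\theta}}\times[0,\ell^++\tfrac12],\qquad N=\{\dist(\cdot,J)\le2\varrho\}.
\]
Then $\cT\subset N$ and $N\cap D\subset Z$. In Steps 2--4 we build a new configuration from a given one.

\medskip
\emph{Step 2. Inserting a well.} Let $y=(x-\ell^-e_n)/\theta$ and $H=(\ell^+-\ell^-)/\theta$, so that $1/\theta\le H\le2L_1/\theta$. Fix $\phi_1\in C_c^\infty(B_4')$ and $\phi_2\in C_c^\infty(K_*)$ with values in $[0,1]$, such that $\phi_1=1$ on $B_3'$ and $\phi_2=1$ on $K$. Define
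\begin{equation}\label{phi}
\phi(x')=\ell^-\phi_1(y')+(\ell^+-\ell^-+\tfrac14)\phi_2(y'),\qquad\tilde D=D\setminus\{|x'|<4\theta,\ x_n\le\phi(x')\}.
\end{equation}
Thus we remove a pillar of height $\ell^-$, carrying a wall that reaches the height $\ell^++\frac14$. The domain $\tilde D$ is smooth, $D\setminus\tilde D\subset\cT$, and $|\nabla\phi|\le C\theta^{-2}$. In the variable $y$,
\begin{equation}\label{floor}
\tilde D\cap\big(\Sigma\times(-\infty,H+1/\theta)\big)=\Sigma\times(0,H+1/\theta).
\end{equation}

Let $Q^-(y)=q^-(y-L_0e_n)$, $Q^+(y)=q^+(y-He_n)$ and $U^\pm=GQ^\pm$. Since $L_0+L<H-L$, we have $Q^-\le Q^+$ and $U^-\le U^+$. Let $\chi(x)$ be a cut-off with $0\le\chi\le1$ and $\|\chi\|_{C^2}\le C$. We take it equal to $1$ on $B'_{\varrho/2}\times[\ell^--\frac18,\ell^++\frac18]$ and supported in $B'_\varrho\times(\ell^--\frac14,\ell^++\frac14)$. Put
\[
J_1=\{0\}\times[0,\ell^-],\qquad J_2=\{0\}\times[\ell^-+2L_0\theta,\ell^++\tfrac12].
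\]
With $h$ and $U^\pm$ evaluated at $y$, define
\begin{gather*}
V^\pm=v^\pm+\chi\big(YU^\pm-(1-h)v^\pm\big),\\
\overline u=V^++\tfrac12Y\delta\,\psi_J,\qquad\hat u=V^--\tfrac12Y\delta\,\psi_J-\Lambda\psi_{J_1}-\Lambda\psi_{J_2},\qquad\underline u=\hat u_+ .
\end{gather*}
Then $0\le V^-\le V^+\le YM$, so $0\le\underline u\le\overline u$. Outside $N$ we have $\underline u=v^-$ and $\overline u=v^+$.

We claim that $\underline u\in H^1_0(\tilde D)$, and that for every $s\in[s_-,s_+]$ the functions $\underline u$ and $\overline u$ are a sub- and a supersolution of
\begin{equation}\label{Ps}
-\Delta u=F(u)+sY\theta^{-2}g(u/Y)\quad\text{in }\tilde D .
\end{equation}

First we check that $\underline u=0$ on $D\setminus\tilde D$. At points of $\cT$ with $y_n\le0$ or $y_n\ge2L_0$ we have $\Lambda(\psi_{J_1}+\psi_{J_2})\ge17^{-3/4}\Lambda\ge YM$. At the other points of $D\setminus\tilde D$ we have $y'\in K_*$, $\chi=1$ and $\psi_J\ge10^{-3/4}>\frac16$. There $V^-\le Y(h/4+S\tau)\le\frac12Y\delta\psi_J$, by \eqref{Kstar}.

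Next, in $\tilde D\cap\operatorname{supp}\chi$ we have $y'\notin K$ and $\dist(x,J)=|x'|\le\varrho$. On this set, \eqref{decay} and the bounds on $v^\pm$, $\nabla v^\pm$ and $\Delta v^\pm$ give
\[
\big|\Delta(V^\pm-v^\pm)+Y\theta^{-2}\chi Q^\pm\big|+M|V^\pm-v^\pm|\le C\theta^2(\theta+|x'|)^{-3}.
\]
For small $\theta$, this error is less than $\frac12Y\delta$ times the first term on the right of \eqref{psi}. The last term of \eqref{psi}, for $J$, $J_1$ and $J_2$, contributes at most $C\theta^{3/2}\one_N$. It is absorbed by the margin $\kappa\theta\one_Z$ in (C3). Since $F$ is $M$-Lipschitz, we conclude that
\begin{equation}\label{barr}
-\Delta\overline u\ge F(\overline u)+Y\theta^{-2}\chi Q^+,\qquad-\Delta\hat u\le F(\hat u)+Y\theta^{-2}\chi Q^-\qquad\text{in }\tilde D .
\end{equation}

On $\{|y'|<2,\ |y_n-L_0|\le L\}$ we have $\chi=1$ and $v^-\ge1-C\theta\ge YA_1$. By \eqref{L0},
\begin{equation}\label{low}
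\hat u/Y\ge A_1h+U^--\delta\quad\text{on this set.}
\end{equation}
So $Q^-\le s\,g(\hat u/Y)$ by Lemma \ref{cell}(a). Thus $\hat u$ is a subsolution of \eqref{Ps}. So is $0$, and hence so is $\underline u$.

Finally, let $W=\{|y'|<2,\ 0<y_n<H\}$. No point of $\tilde D$ has $|y'|<2$ and $y_n\le0$. Therefore \eqref{leak} and Lemma \ref{cell}(b) give
\begin{equation}\label{up}
\overline u/Y\le\tfrac38+S\tau\le M\quad\text{in }\tilde D,\qquad\overline u/Y\le\tfrac58\quad\text{in }\tilde D\setminus W .
\end{equation}
In particular $g(\overline u/Y)=0$ outside $W$. In $\tilde D\cap W$ we have $\chi=1$. If $y_n<H-L$, then $Q^+=S\ge s\,g(\overline u/Y)$. If $y_n\ge H-L$, then $v^+\le\frac34+C\theta\le YA_0$. Hence $\overline u/Y\le A_0h+U^++\delta$, and $Q^+\ge s\,g(\overline u/Y)$ by Lemma \ref{cell}(b). This proves the claim.

\medskip
\emph{Step 3. Locating the new front.} For $s\in[s_-,s_+]$, monotone iteration from $\underline u$ gives a solution of \eqref{Ps} in $H^1_0(\tilde D)$. It lies between $\underline u$ and $\overline u$ and is nondecreasing in $s$. We write it as $Yu_s(y)$. In this step and the next we work in the variable $y$. Then
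\begin{equation}\label{Fs}
-\Delta u_s=F_s(u_s),\qquad F_s(t)=\theta^2Y^{-1}F(Yt)+s\,g(t),
\end{equation}
and $F_s$ satisfies (C2).

Call a point \emph{$s$-active} if $u_s\ge1+c_*$ there. Call a height $z$ $s$-active if some point $(y',z)$ is. By \eqref{up}, active points lie in $\Gamma\times[0,H]$. The set of $s$-active heights is compact and increases with $s$. By \eqref{low} and Lemma \ref{cell}(a), it contains a height $z_0\in[1,2L_0]$ that does not depend on $s$.

We claim that
\begin{equation}\label{quiet}
u_s(\cdot,z)\le\tfrac34\ \text{ in }B_2'\qquad\text{if no height in }(z-L_1,z+L_1)\text{ is $s$-active.}
\end{equation}
Indeed, in $B_2'\times(z-L_1,z+L_1)$ the function $u_s$, extended by zero, satisfies $-\Delta u_s\le\theta^2M+\frac1{16}\le\frac18$. By \eqref{up} it is at most $\frac58$ on the side of this cylinder and at most $M$ on its ends. The maximum principle gives
\[
u_s\le\frac58+\frac{4-|y'|^2}{32}+\frac{M(y_n-z)^2}{L_1^2},
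\]
which proves \eqref{quiet}.

Let $z(s)$ be the smallest $s$-active height $z\ge z_0$ such that $(z,z+2L_1)$ contains no $s$-active height. The gaps between $s$-active heights in $[z_0,z(s)]$ are then shorter than $2L_1$. The function $z(s)$ is nondecreasing. To see this, let $s<s'$, and let $z$ be the largest $s$-active height in $[z_0,z(s')]$. Then $(z,z+2L_1)$ contains no $s$-active height, so $z(s)\le z\le z(s')$.

Since $0\le z(s)\le2L_1/\theta$, dividing $[s_-,s_+]$ into $\lceil2L_1/\theta\rceil$ equal parts gives $s_1<s_2$ with
\begin{equation}\label{pigeon}
z(s_2)-z(s_1)\le1,\qquad s_2-s_1\ge\frac{(s_+-s_-)\,\theta}{3L_1}.
\end{equation}
Put $\tilde\ell^-=z(s_1)$ and $\tilde\ell^+=z(s_2)+L_1\le H+L_1$. Choose $a\in\Gamma$ such that $(a,\tilde\ell^-)$ is $s_1$-active. By \eqref{quiet},
\begin{equation}\label{drop}
u_{s_1}(a,\tilde\ell^-)\ge1,\qquad u_{s_2}(a,\tilde\ell^+)\le\tfrac34 .
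\end{equation}
Let $\tilde Z=B_r'(a)\times(0,\tilde\ell^++1)$. By \eqref{floor} and \eqref{pigeon}, $\tilde D$ and $\tilde\ell^\pm$ satisfy (C1) once the origin is moved to $(a,0)$.

\medskip
\emph{Step 4. Recovering the margin.} Let $\cG=G_{\tilde D}$. We claim that
\begin{equation}\label{dom}
\cG\one_{\tilde Z}\le C_1\,\cG\big(g(u_{s_1})\big),
\end{equation}
where $C_1\ge1$ does not depend on $\theta$, on $\kappa$ or on the configuration.

Let $L_2=2L_0+2L_1+3$. Fix a smooth domain $O$ with $\Gamma_r\times(0,L_2)\subset O\subset\Sigma\times(0,L_2+1)$. Consider its translates $O_j=O+je_n$ for the integers $0\le j\le\tilde\ell^--1$. They lie in $\tilde D$ by \eqref{floor}, they cover $\tilde Z$, and each point belongs to at most $L_2+2$ of them. For each such $j$ there is an $s_1$-active point with height in $[j+1,j+L_2-1]$. By the interior gradient estimate, $u_{s_1}\ge1+c_*/2$ on a ball $B^j\subset O_j$ of fixed radius around this point.

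Proposition \ref{known}(ii) and the bound $G_O1\le Cd_O$ give a constant $C$ such that $\xi_j=G_{O_j}(C\one_{B^j}-1)\ge0$. Extended by zero, $\xi_j$ satisfies $-\Delta\xi_j\le C\one_{B^j}-\one_{O_j}$ in $\tilde D$. Hence $0\le\xi_j\le\cG(C\one_{B^j}-\one_{O_j})$. Summing over $j$ and using $g(u_{s_1})\ge g(1+c_*/2)$ on $B^j$, we get \eqref{dom}.

Now let $\bar s=(s_1+s_2)/2$ and $\mu=(s_2-s_1)/2$, and put
\[
\xi=\mu\,\cG\big(g(u_{s_1})-C_1^{-1}\one_{\tilde Z}\big)\ge0,\qquad\tilde v^-=u_{s_1}+\xi,\qquad\tilde v^+=u_{s_2}-\xi .
\]
By \eqref{Fs}, $u_{s_2}-u_{s_1}\ge2\mu\,\cG(g(u_{s_1}))\ge2\xi$. Thus $u_{s_1}\le\tilde v^-\le\tilde v^+\le u_{s_2}\le M$. Also $|\Delta\tilde v^\pm|\le2M$, and
\begin{align*}
-\Delta\tilde v^-&=F_{\bar s}(u_{s_1})-\mu C_1^{-1}\one_{\tilde Z}\le F_{\bar s}(\tilde v^-)-\mu C_1^{-1}\one_{\tilde Z},\\
-\Delta\tilde v^+&\ge F_{\bar s}(u_{s_2})+\mu C_1^{-1}\one_{\tilde Z}\ge F_{\bar s}(\tilde v^+)+\mu C_1^{-1}\one_{\tilde Z}.
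\end{align*}
We fix $\kappa=(s_+-s_-)/(6L_1C_1)$, so that $\mu/C_1\ge\kappa\theta$ by \eqref{pigeon}. Then (C3) holds, and (C4) follows from \eqref{drop}. Hence $(\tilde D,F_{\bar s},\tilde\ell^\pm,\tilde v^\pm)$ is a configuration in the variable $y-(a,0)$.

In the old variable $x$, the new configuration has three further properties. Its set $N$ lies in the old $\cT$, because $|a|<2$ and $\tilde\ell^+\le H+L_1$. The function $\phi$ is constant on the new base $B'_{r\theta}(\theta a)$. Finally,
\begin{equation}\label{nest}
v^-\le Y\tilde v^-\le Y\tilde v^+\le v^+\qquad\text{outside the old }N .
\end{equation}

\medskip
\emph{Step 5. A subsolution that vanishes on all later wells.} In any configuration, the function
\begin{equation}\label{sub0}
\underline v=(v^--\Lambda\psi_J)_+
\end{equation}
vanishes on $\cT$ and equals $v^-$ outside $N$. By \eqref{psi} and (C3), it satisfies $-\Delta\underline v\le F(\underline v)$ in $D$ for small $\theta$.

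\medskip
\emph{Step 6. Conclusion.} Fix $\theta$ so small that Steps 1--5 apply and $Y^2\theta^{n-2}<1$. From now on constants may depend on $\theta$. Starting from the initial configuration, we obtain a sequence of configurations indexed by $k\ge0$. We write all of them in the original variables, so that the $k$-th one has unit of length $\theta^k$ and unit of amplitude $Y^k$. We denote the resulting objects by $D_k$, $v_k^\pm$, $\underline v_k$, $\cT_k$, $N_k$ and $\phi^{(k)}$. Then
\[
N_{k+1}\subset\cT_k\subset N_k,\qquad\operatorname{diam}N_k\le C\theta^k,
\]
so the sets $N_k$ shrink to a point $x_*$.

The function $\phi^{(k)}$ is supported in the $k$-th base disc and is constant on the next one. Hence the gradients $\nabla\phi^{(k)}$ are nonzero on pairwise disjoint sets. They are uniformly bounded, and $0\le\phi^{(k)}\le C\theta^k$. So $\phi_*=\sum_k\phi^{(k)}$ is Lipschitz, and it is smooth except at $x_*'$. The set
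\[
\Omega=D_0\setminus\{|x'|<r,\ x_n\le\phi_*(x')\}
\]
is obtained from $D_0$ by replacing a flat piece of its boundary with the graph of $\phi_*$. Only points of $\cT_0$ are removed. Therefore $\Omega$ is a bounded Lipschitz domain, smooth except at $x_*\in\partial\Omega$. Moreover, $\Omega\subset D_k$ and $D_k\setminus\Omega\subset\cT_k$.

Let $\bar s_k\in[s_-,s_+]$ be the parameter chosen in forming the $k$-th configuration, and define
\[
f(t)=\frac n6+\sum_{k\ge1}\bar s_k\,Y^k\theta^{-2k}\,g(t/Y^k).
\]
The sum is locally finite, so $f$ is smooth and nondecreasing. It satisfies \eqref{growth} with $p$ given by $Y^{p-1}=\theta^{-2}$. By \eqref{Fs}, $f$ coincides on $(-\infty,Y^{k+1}]$ with the nonlinearity of the $k$-th configuration, and $v_k^+\le MY^k<Y^{k+1}$.

By Step 5, $\underline v_k\in H^1_0(\Omega)$ is a subsolution of \eqref{P}. By (C3), $v_k^+\ge\underline v_k$ is a supersolution in $\Omega$ that does not solve the equation. Proposition \ref{known}(iii) gives a bounded semistable solution $u_k$ of \eqref{P} between them. By \eqref{nest},
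\begin{equation}\label{sand}
v_j^-\le u_k\le v_j^+\le MY^j\qquad\text{in }\Omega\setminus N_j,\quad\text{for all }j\le k .
\end{equation}
The point in \eqref{pt}, for the $j$-th configuration, is a point $P_j\in\Omega\setminus N_j$. Hence
\begin{equation}\label{big}
u_k(P_j)\ge Y^j/2\qquad\text{for all }j\le k .
\end{equation}
On the other hand, \eqref{sand} and the bound $u_k\le MY^k$ give
\[
\int_\Omega|\nabla u_k|^2=\int_\Omega u_kf(u_k)\le C+C\sum_{j=1}^kY^{j(p+1)}|N_{j-1}|\le C\sum_{j\ge0}(Y^2\theta^{n-2})^j<\infty .
\]
This proves (a).

By \eqref{sand} and elliptic estimates, a subsequence of $(u_k)$ converges weakly in $H^1_0(\Omega)$ and in $C^2_{\rm loc}(\overline\Omega\setminus\{x_*\})$. The limit $u$ solves \eqref{P}, is smooth in $\overline\Omega\setminus\{x_*\}$, and satisfies \eqref{stab}. By \eqref{big} it is unbounded. This proves (b). \qed

\medskip
\noindent{\bf Proof of Corollary \ref{C}}

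For $n\ge5$ the bound fails by Theorem \ref{T2}(a). Let $n\le4$, and let $\lambda_1$ and $\varphi_1>0$ be the first Dirichlet eigenvalue and eigenfunction of $\Omega$. By \eqref{hyp}, $f(t)\ge2\lambda_1t-C$ for $t\ge0$. Since $\int f(u)\varphi_1=\lambda_1\int u\varphi_1$, we get $\int u\varphi_1\le C$. Now \eqref{est2} gives $\|u\|_{L^\infty(\Omega)}\le C(\Omega,f)$.

The same constant works for all the nonlinearities $\lambda f$ with $\lambda$ bounded away from zero. The extremal solution is the increasing limit of the minimal solutions of $-\Delta u=\lambda f(u)$, which are bounded and semistable. Hence it is bounded. \qed

\begin{thebibliography}{99}

\bibitem{A} A. Aghajani, New a priori estimates for semistable solutions of semilinear elliptic equations, Potential Anal. 44 (2016).

\bibitem{B} H. Brezis, Is there failure of the inverse function theorem?, in: Morse Theory, Minimax Theory and Their Applications to Nonlinear Differential Equations, International Press, 2003.

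\bibitem{BC} H. Brezis, X. Cabr\'e, Some simple nonlinear PDE's without solutions, Boll. Unione Mat. Ital. (8) 1-B (1998) 223--262.

\bibitem{BV} H. Brezis, J.L. V\'azquez, Blow-up solutions of some nonlinear elliptic problems, Rev. Mat. Univ. Complut. Madrid 10 (1997) 443--469.

\bibitem{C1} X. Cabr\'e, Regularity of minimizers of semilinear elliptic problems up to dimension 4, Comm. Pure Appl. Math. 63 (2010) 1362--1380.

\bibitem{C2} X. Cabr\'e, A new proof of the boundedness results for stable solutions to semilinear elliptic equations, Discrete Contin. Dyn. Syst. 39 (2019) 7249--7264.

\bibitem{C3} X. Cabr\'e, Stable solutions to reaction-diffusion elliptic problems, arXiv:2603.03161.

\bibitem{CFRS} X. Cabr\'e, A. Figalli, X. Ros-Oton, J. Serra, Stable solutions to semilinear elliptic equations are smooth up to dimension 9, Acta Math. 224 (2020) 187--252.

\bibitem{CSS} X. Cabr\'e, M. Sanch\'on, J. Spruck, A priori estimates for semistable solutions of semilinear elliptic equations, Discrete Contin. Dyn. Syst. 36 (2016) 601--609.

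\bibitem{CR} M.G. Crandall, P.H. Rabinowitz, Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems, Arch. Rational Mech. Anal. 58 (1975) 207--218.

\bibitem{E} I.U. Erneta, Boundary H\"older continuity of stable solutions to semilinear elliptic problems in $C^{1,1}$ domains, arXiv:2305.07062.

\bibitem{HZZ} L.-H. Huang, Y. Zhou, W. Zou, Interior regularity for stable solutions of semilinear elliptic equations with sign-changing nonlinearities, arXiv:2610.21641.

\bibitem{M} H. Matano, Asymptotic behavior and stability of solutions of semilinear diffusion equations, Publ. Res. Inst. Math. Sci. 15 (1979) 401--454.

\bibitem{N} G. Nedev, Regularity of the extremal solution of semilinear elliptic equations, C. R. Acad. Sci. Paris S\'er. I 330 (2000) 997--1002.

\bibitem{SZ} P. Sternberg, K. Zumbrun, Connectivity of phase boundaries in strictly convex domains, Arch. Rational Mech. Anal. 141 (1998) 375--400.

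\bibitem{S} M. Struwe, Variational Methods, 4th ed., Springer, 2008.

\bibitem{V} S. Villegas, Boundedness of extremal solutions in dimension 4, Adv. Math. 235 (2013) 126--133.

\bibitem{W} H.F. Weinberger, Long-time behavior of a class of biological models, SIAM J. Math. Anal. 13 (1982) 353--396.

\end{thebibliography}
\end{document}
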